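\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\ddb}{\partial_z\partial_{\bar z}}

\begin{document}
\title{A short proof of existence and uniqueness of harmonic metrics in the $\SO_0(n,n)$-Hitchin section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a non-compact hyperbolic Riemann surface. Ma proved that every $\SO_0(n,n)$-Higgs bundle in the Hitchin section over $X$ has a compatible harmonic metric which weakly dominates the natural diagonal metric $h_X$, and that this metric is unique when the holomorphic differentials are bounded. We give a short proof of this theorem. The iterates of the Higgs field applied to one vector span a hyperplane, and the symmetric pairing controls the remaining direction. This reduces the $C^0$ estimate to the triangle inequality and Hadamard's inequality, and reduces uniqueness to the vanishing of a centralizer.

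\medskip\noindent
\textbf{Keywords:} Higgs bundles, harmonic metrics, Hitchin section, cyclic vectors.

\noindent\textbf{MSC:} 53C07, 58E15.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected Riemann surface and let $K$ be its canonical bundle. A Higgs bundle $(E,\theta)$ on $X$ is a holomorphic vector bundle $E$ together with a holomorphic section $\theta$ of $\operatorname{End}(E)\otimes K$. A Hermitian metric $h$ on $E$ is \emph{harmonic} if its Chern curvature $F(h)$ solves the Hitchin equation
\[
F(h)+[\theta,\theta^{*h}]=0 .
\]
On a compact surface, solvability is equivalent to polystability in degree zero, by Hitchin \cite{Hi87} and Simpson \cite{Si88}. No such criterion is known on an arbitrary open surface.

To a split real group and a tuple $\bq$ of holomorphic differentials, Hitchin \cite{Hi92} attached a Higgs bundle with Higgs field $\theta(\bq)$. These bundles form the Hitchin section. If $X$ is hyperbolic, its complete conformal metric $g_X$ of curvature $-1$ induces a diagonal harmonic metric $h_X$ for $\bq=0$. For $\mathrm{SL}(m,\mathbb R)$ and compact $X$, Li \cite{Li19} found that the harmonic metric of $\theta(\bq)$ \emph{weakly dominates} $h_X$: its determinant on each step of a natural filtration is at most that of $h_X$. Li and Mochizuki \cite{LM24} used this property to construct harmonic metrics on all non-compact hyperbolic surfaces, and proved uniqueness for bounded $\bq$. Their theorem also covers $\mathrm{Sp}(2n,\mathbb R)$ and $\SO_0(n,n-1)$. The remaining classical family was treated by Ma. We recall the definitions in Sections~\ref{sec:prelim} and~\ref{sec:setup}.

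\begin{theorem}[Ma \cite{Ma}]\label{thm:main}
Let $X$ be a non-compact hyperbolic Riemann surface, let $n\ge1$, and let
\[
\bq=(q_1,\dots,q_n)\in\bigoplus_{i=1}^{n-1}H^0(X,K^{2i})\oplus H^0(X,K^n).
\]
Then $(\mathbb K_{\SO_0(n,n)},\theta(\bq))$ has a harmonic metric $h$ such that
\begin{itemize}
\item $h$ is compatible with the $\SO_0(n,n)$-structure,
\item $h$ weakly dominates $h_X$.
\end{itemize}
If every $q_i$ is bounded with respect to $g_X$, there is only one such metric.
\end{theorem}

The purpose of this paper is to give a short proof. We keep the scheme of \cite{LM24,Ma}, which has three steps, and replace the argument in each. Write locally $\theta(\bq)=f\,dz$, and let $e_1$ be a frame of the summand $K^{n-1}$. The main fact we use is that $e_1,fe_1,\dots,f^{2n-2}e_1$ span a hyperplane.

\begin{enumerate}
\item \emph{Weak domination for the Dirichlet problem.} In \cite[\S3]{Ma} the curvature inequalities contain two error terms. These are handled through a normal form for the pairing, and Sirakov's maximum principle for systems \cite{Sir} is then applied. We use the flag generated by $e_1$, for which no error terms arise, and argue at a single maximum point.

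\item \emph{The $C^0$ estimate.} In \cite[\S4.3]{Ma} the entries of the Gram--Schmidt matrix are bounded by a double induction with seven cases. We bound the lengths of the frame vectors instead. Bounds for $|f|_h$ and $|e_1|_h$ control all of them but one, and the last length equals the volume spanned by the others.

\item \emph{Uniqueness.} Two compatible metrics differ by an automorphism $s$, and one has to bound $s-1$ by $[f,s]$. In \cite[\S5.1]{Ma} this is done by splitting the spectrum of $s$ at a gap, perturbing $f$, and studying Jordan forms. We observe that $s-s^{-1}$ lies in a fixed Lie algebra on which the linear map $[f,\,\cdot\,]$ is injective. The bound then follows from the compactness of the unit sphere.
\end{enumerate}

\begin{remark}
\begin{itemize}
\item We quote four general analytic results, stated in Section~\ref{sec:analytic}. They hold for arbitrary Higgs bundles, and all four are also used in \cite{Ma}. Everything that concerns the Hitchin section is proved here.
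\item The curvature inequality of Lemma~\ref{lem:toda} is that of \cite{Li19} and \cite[Proposition~4.14]{LM24}. Some of the identities in Lemma~\ref{lem:minors} appear in \cite{Ma} with a different proof, and Lemma~\ref{lem:dirichlet} is \cite[Lemma~3.15]{LM24}. Cyclic and quasi-cyclic vectors already occur in the uniqueness proofs of \cite{LM24,Ma}.
\item The injectivity in Lemma~\ref{lem:centralizer} is an instance of the results of Kostant and Rallis \cite{KR} on centralizers of regular elements. Our two maximum point arguments are elementary cases of the maximum principle for cooperative systems (compare \cite{DL}) and of the Omori--Yau principle.
\end{itemize}
\end{remark}

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and collects the preliminary facts. Sections~\ref{sec:dom}, \ref{sec:exist} and~\ref{sec:unique} carry out the three steps. Section~\ref{sec:app} records what the proof gives for compact surfaces and for $\mathrm{SL}(m,\mathbb R)$.

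\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries on the Hitchin section}

Write $E=\mathbb K_{\SO_0(n,n)}=V\oplus W$, where
\[
V=K^{n-1}\oplus K^{n-3}\oplus\dots\oplus K^{1-n},\qquad
W=K^{n-2}\oplus K^{n-4}\oplus\dots\oplus K^{2-n}\oplus\mathcal O',
\]
and $\mathcal O'$ is an extra trivial line bundle. Pairing $K^i$ with $K^{-i}$, and $\mathcal O'$ with itself, gives non-degenerate symmetric forms $Q_V$ and $Q_W$. Put $C=Q_V\oplus Q_W$. The Higgs field is
\[
\theta(\bq)=\begin{pmatrix}0&\eta\\ \eta^\dagger&0\end{pmatrix},\qquad
\eta=\begin{pmatrix}
q_1&q_2&\cdots&q_{n-1}&q_n\\
1&q_1&\cdots&q_{n-2}&0\\
&\ddots&\ddots&\vdots&\vdots\\
&&1&q_1&0\\
&&&1&0
\end{pmatrix}\colon W\to V\otimes K,
\]
where $\eta^\dagger$ is the adjoint of $\eta$ for $Q_V$ and $Q_W$. Thus $\theta(\bq)$ is $C$-symmetric and exchanges $V$ and $W$.

A local coordinate $z$ gives the frame
\[
e_j=(dz)^{n-j}\quad(1\le j\le 2n-1),\qquad e_{2n}=1\in\mathcal O'.
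\]
The vectors of odd index span $V$, and those of even index span $W$. Define an involution $\tau$ of the indices by $\tau(j)=2n-j$ for $j<2n$ and $\tau(2n)=2n$. The matrix of $C$ is the permutation matrix $J$ of $\tau$.

Write $\theta(\bq)=f\,dz$, and let $q_i$ also denote the local coefficient of the differential. Each entry of $f$ is $0$, $1$ or one of the $q_i$, and
\begin{equation}\label{eq:f}
fe_j=e_{j+1}+\sum_{1\le i\le j/2}q_i\,e_{j+1-2i}\qquad(1\le j\le 2n-2).
\end{equation}
For $0\le k\le 2n-1$, let $E_k=K^{n-1}\oplus\dots\oplus K^{n-k}$ be the subbundle spanned by $e_1,\dots,e_k$. By \eqref{eq:f}, it is also spanned by $e_1,fe_1,\dots,f^{k-1}e_1$. Note that $E_{2n-1}$ has corank one and contains $V$.

For an endomorphism, $|\cdot|_h$ denotes the Hilbert--Schmidt norm given by $h$, and $\|\cdot\|$ denotes the Euclidean norm of its matrix in the frame $(e_j)$.

\subsection{Preliminaries on harmonic metrics}\label{sec:analytic}

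In this subsection $(E,\theta)$ is any Higgs bundle. Given metrics $h$ and $h'$, we write $h'=h\cdot s$ if $h'(u,v)=h(su,v)$. The automorphism $s$ is then $h$-self-adjoint and positive.

\begin{proposition}[{\cite{Do}, \cite[Proposition~3.3]{LM24}}]\label{prop:donaldson}
Let $Y\subset X$ be a relatively compact connected open set with non-empty smooth boundary. Every smooth Hermitian metric on $E|_{\partial Y}$ extends uniquely to a metric on $E|_{\overline Y}$ which is harmonic on $Y$.
\end{proposition}

\begin{proposition}[{\cite[Proposition~3.6]{LM24}}]\label{prop:compact}
Let $X_1\subset X_2\subset\cdots$ be relatively compact open sets with smooth boundary which exhaust an open surface $X$. Fix a metric $h_0$ on $E$, and let $h_i=h_0\cdot s_i$ be harmonic on $X_i$. Suppose that $|s_i|_{h_0}+|s_i^{-1}|_{h_0}\le b$ on $X_i$ for every $i$, where $b$ is a function on $X$ bounded on compact sets. Then a subsequence of $(h_i)$ converges smoothly on compact sets to a harmonic metric on $X$.
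\end{proposition}

\begin{proposition}[{Simpson's main estimate \cite{Si90}, \cite[Proposition~2.1]{Mo}}]\label{prop:simpson}
Let $h$ be a harmonic metric of $(E,f\,dz)$ on the disc $\{|z|<r\}$, and suppose that all eigenvalues of $f$ have modulus at most $M$. Then $|f|_h$ is bounded on $\{|z|<r/2\}$ by a constant depending only on $\operatorname{rank}E$, $r$ and $M$.
\end{proposition}

\begin{proposition}[{\cite[Lemma~3.1]{Si88}, \cite[\S3.1.3]{LM24}}]\label{prop:trace}
If $h_1$ and $h_2=h_1\cdot s$ are harmonic metrics of $(E,f\,dz)$, then
\[
\ddb\tr s=\bigl|(\partial_{\bar z}s)s^{-1/2}\bigr|_{h_1}^2+\bigl|[f,s]s^{-1/2}\bigr|_{h_1}^2 .
\]
\end{proposition}

\subsection{Preliminaries on compatible metrics}

We return to $E=V\oplus W$. For a metric $h$, let $h^\vee$ be the pull-back of the dual metric under the isomorphism $E\to E^*$ given by $C$.

\begin{definition}
A metric $h$ is \emph{compatible} (with the $\SO_0(n,n)$-structure) if $V$ and $W$ are $h$-orthogonal and $h^\vee=h$.
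\end{definition}

Let $H$ be the Gram matrix of the frame $(e_j)$, so that $h(u,v)=\bar v^{T}Hu$. The Gram matrix for $h^\vee$ is $J(H^T)^{-1}J$. Hence $h$ is compatible exactly when $H$ belongs to the group
\[
\mathcal G=\mathrm O(Q_V)\times\mathrm O(Q_W)=\{g:\ gV=V,\ gW=W,\ g^TJg=J\}.
\]
In that case $H^{-1}=JH^TJ$, and $\det H=1$ because $H$ is positive.

Let $D_k=D_k(h)$ be the Gram determinant of $e_1,\dots,e_k$, with $D_0=1$.

\begin{lemma}\label{lem:minors}
Let $h$ be compatible.
\begin{enumerate}
\item[(a)] For $1\le k\le 2n$, the Gram determinant of $e_1,\dots,e_{k-1},e_{2n}$ equals $D_{2n-k}$. In particular $|e_{2n}|_h^2=D_{2n-1}$.
\item[(b)] If $n$ is odd, then $D_n=D_{n-1}$. If $n$ is even, then $D_{n+1}D_{n-1}=D_nD_{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_I$ for the principal minor with index set $I$. Jacobi's formula for complementary minors reads $H_I=\det H\cdot(H^{-1})_{I^c}$. Since $\det H=1$ and $H^{-1}=JH^TJ$, we get $H_I=H_{\tau(I^c)}$. Taking $I=\{1,\dots,k-1,2n\}$ gives (a).

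Let $P_r$ and $P'_r$ be the Gram determinants of $e_1,e_3,\dots,e_{2r-1}$ and of $e_2,e_4,\dots,e_{2r}$. The same formula, applied to the block of $H$ belonging to $V$, gives $P_r=P_{n-r}$. Since $V\perp W$, we have $D_{2r}=P_rP'_r$ and $D_{2r+1}=P_{r+1}P'_r$. So (b) follows from $P_{r+1}=P_r$ when $n=2r+1$, and from $P_{r+1}=P_{r-1}$ when $n=2r$.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
The solution $h$ in Proposition~\ref{prop:donaldson} for $(E,\theta(\bq))$ is compatible if its boundary value is compatible.
\end{lemma}

\begin{proof}
Let $\sigma=1_V\oplus(-1_W)$. Since $\theta(\bq)$ is $C$-symmetric and anticommutes with $\sigma$, both $h^\vee$ and $\sigma^*h$ are harmonic for $-\theta(\bq)$. The Hitchin equation does not see this sign. The three metrics have the same boundary value, so $h^\vee=\sigma^*h=h$ by uniqueness.
\end{proof}

\section{Weak domination property}\label{sec:dom}

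\subsection{Set-up}\label{sec:setup}

Let $X$ be hyperbolic. Write locally $g_X=2\lambda|dz|^2$, so that $\lambda=|\partial_z|_{g_X}^2$ and $\ddb\log\lambda=\lambda$. Put $c_k=k(2n-1-k)/2$, and define $a_1,\dots,a_{2n-1}$ by $a_n=1$ and $a_{k+1}=c_ka_k$. The metric $h_X$ is the diagonal metric with
\[
|e_j|_{h_X}^2=a_j\lambda^{j-n}\quad(1\le j\le 2n-1),\qquad |e_{2n}|_{h_X}=1 .
\]
It is compatible because $c_k=c_{2n-1-k}$, and it is harmonic for $\theta(0)$ because $c_{j-1}-c_j=j-n$.

The filtration used in \cite{Ma} is
\[
F_k=E_k\quad(1\le k\le n),\qquad F_k=E_{k-1}\oplus\mathcal O'\quad(n<k\le 2n).
\]

\begin{definition}
A metric $h$ \emph{weakly dominates} $h_X$ if $\det(h|_{F_k})\le\det(h_X|_{F_k})$ for $1\le k\le 2n$.
\end{definition}

For $0\le k\le 2n-1$, set
\[
v_k=\log\frac{D_k(h)}{D_k(h_X)} .
\]
These functions do not depend on the coordinate, and $v_0=0$. By Lemma~\ref{lem:minors}(a), a compatible metric weakly dominates $h_X$ if and only if $v_1,\dots,v_n\le0$.

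\subsection{Weak domination for the Dirichlet problem}

\begin{proposition}\label{prop:dom}
Let $Y$ be as in Proposition~\ref{prop:donaldson}, and let $h$ be the harmonic metric of $(E,\theta(\bq))|_Y$ which equals $h_X$ on $\partial Y$. Then $h$ is compatible and weakly dominates $h_X$.
\end{proposition}

We first derive a differential inequality.

\begin{lemma}\label{lem:toda}
For any harmonic metric $h$ of $(E,\theta(\bq))$ and $1\le k\le 2n-2$,
\[
\ddb v_k\ge c_k\lambda\,\bigl(1-e^{v_{k-1}+v_{k+1}-2v_k}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the $h$-orthogonal projection onto $E_k$, and put $\pi^\perp=1-\pi$. The Hitchin equation says that $F(h)=-[f,f^{*h}]\,dz\wedge d\bar z$. Curvature decreases in holomorphic subbundles, so
\[
\ddb\log D_k\ \ge\ \tr\bigl(\pi[f,f^{*h}]\bigr)
=|\pi f\pi^\perp|_h^2-|\pi^\perp f\pi|_h^2\ \ge\ -|\pi^\perp f\pi|_h^2 .
\]
By \eqref{eq:f}, the map $\pi^\perp f\pi$ kills $E_{k-1}$ and sends $e_k$ to $\pi^\perp e_{k+1}$. The squared distance from $e_j$ to $E_{j-1}$ is $D_j/D_{j-1}$. Hence
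\[
\ddb\log D_k\ge-D_{k-1}D_{k+1}/D_k^2 .
\]
For $h_X$, both sides equal $-c_k\lambda$ by direct computation. Subtracting gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Compatibility is Lemma~\ref{lem:dirichlet}. Let $M$ be the largest value taken on $\overline Y$ by any of $v_0,\dots,v_n$, and suppose that $M>0$. Let $k$ be the \emph{least} index for which $v_k$ attains $M$, say at $y$. Then $k\ge1$, the point $y$ is interior, and $v_j(y)<M$ for all $j<k$. We claim that $k\le 2n-2$ and
\[
v_{k-1}+v_{k+1}-2v_k<0\quad\text{at }y .
\]
For $k<n$ this holds because $v_{k-1}(y)<M$ and $v_{k+1}(y)\le M$. For $k=n$ we apply Lemma~\ref{lem:minors}(b) to $h$ and $h_X$. Since $v_{n-1}(y)<v_n(y)$, the integer $n$ must be even. Then $n\le 2n-2$, and the expression above equals $v_{n-2}-v_n$, which is negative at $y$.

Lemma~\ref{lem:toda} now gives $\ddb v_k(y)>0$, which is impossible at a maximum. Hence $v_1,\dots,v_n\le0$.
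\end{proof}

\section{Existence of harmonic metrics}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Let $X$ be non-compact and hyperbolic. For every $\bq$, the Higgs bundle $(E,\theta(\bq))$ has a compatible harmonic metric which weakly dominates $h_X$.
\end{theorem}

\subsection{The $C^0$ estimate}

\begin{proposition}\label{prop:C0}
Let $h$ be a compatible harmonic metric of $(E,\theta(\bq))$ on a coordinate disc $\{|z|<r\}$. Suppose that $|e_1|_h\le M$ and $|q_i|\le M$ there for all $i$. Then $\|H\|$ and $\|H^{-1}\|$ are bounded on $\{|z|<r/2\}$ by a constant depending only on $n$, $r$ and $M$.
\end{proposition}

\begin{proof}
All bounds below depend only on $n$, $r$ and $M$. The entries of $f$ are bounded, hence so are its eigenvalues. By Proposition~\ref{prop:simpson}, $|f|_h$ is bounded on the smaller disc. From \eqref{eq:f},
\[
|e_{j+1}|_h\le|f|_h|e_j|_h+M\sum_{i<j}|e_i|_h\qquad(1\le j\le 2n-2),
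\]
so $|e_1|_h,\dots,|e_{2n-1}|_h$ are bounded. By Lemma~\ref{lem:minors}(a) and Hadamard's inequality,
\[
|e_{2n}|_h^2=D_{2n-1}\le|e_1|_h^2\cdots|e_{2n-1}|_h^2 .
\]
Thus $H$ is bounded, and so is $H^{-1}=JH^TJ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

Exhaust $X$ by relatively compact connected open sets $X_1\subset X_2\subset\cdots$ with smooth boundary. Let $h_i=h_X\cdot s_i$ be the harmonic metric on $X_i$ with boundary value $h_X$. By Proposition~\ref{prop:dom}, $h_i$ is compatible and weakly dominates $h_X$. In particular $|e_1|_{h_i}\le|e_1|_{h_X}$.

Every point of $X$ is the centre of a small coordinate disc which lies in $X_i$ for all large $i$, and on which $|e_1|_{h_X}$ and the coefficients of $\bq$ are bounded. By Proposition~\ref{prop:C0}, $s_i$ and $s_i^{-1}$ are bounded near that point, uniformly for large $i$. Each $h_i$ is also continuous on $\overline{X_i}$. Hence the function
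\[
b(x)=\sup_{i:\,x\in X_i}\bigl(|s_i|_{h_X}+|s_i^{-1}|_{h_X}\bigr)(x)
\]
is bounded on compact sets. By Proposition~\ref{prop:compact}, a subsequence of $(h_i)$ converges to a harmonic metric on $X$. Compatibility and weak domination are closed conditions, so they pass to the limit. \qed

\section{Uniqueness in a bounded case}\label{sec:unique}

Only the first of the domination inequalities is needed for uniqueness, and only up to a constant.

\begin{theorem}\label{thm:unique}
Let $X$ be hyperbolic, and let every $q_i$ be bounded with respect to $g_X$. Let $h_1$ and $h_2$ be compatible harmonic metrics of $(E,\theta(\bq))$ such that the ratios $|e_1|_{h_1}/|e_1|_{h_X}$ and $|e_1|_{h_2}/|e_1|_{h_X}$ are bounded above on $X$. Then $h_1=h_2$.
\end{theorem}

Theorems~\ref{thm:exist} and~\ref{thm:unique} together prove Theorem~\ref{thm:main}.

\subsection{A lemma in linear algebra}

We work in one fibre, so the $q_i$ are complex numbers. Let $\mathfrak k$ be the Lie algebra of $\mathcal G$. It consists of the $C$-skew endomorphisms which preserve $V$ and $W$.

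\begin{lemma}\label{lem:centralizer}
For every $M>0$ there is $B=B(n,M)$ such that
\[
\|\xi\|\le B\,\|[f,\xi]\|\qquad\text{whenever }\xi\in\mathfrak k\text{ and }|q_1|,\dots,|q_n|\le M .
\]
\end{lemma}

\begin{proof}
The pairs $(\bq,\xi)$ with all $|q_i|\le M$ and $\|\xi\|=1$ form a compact set. So it suffices to show that $[f,\xi]=0$ forces $\xi=0$.

If $\xi$ commutes with the symmetric map $f$, then every $f^j\xi$ is skew. Hence
\[
C(\xi e_1,f^je_1)=C(f^j\xi e_1,e_1)=0\qquad(j\ge0).
\]
The span of the vectors $f^je_1$ contains $E_{2n-1}$, and therefore $V$. Since $\xi e_1\in V$ and $C$ is non-degenerate on $V$, we get $\xi e_1=0$. Then $\xi$ kills every $f^je_1$, so it vanishes on the hyperplane $E_{2n-1}$ and has rank at most one. A skew map has even rank, so $\xi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

The hypotheses are preserved by pull-back to the universal cover, so we may assume that $X$ is the unit disc $\mathbb D$. Write $h_2=h_1\cdot s$ and $\phi=\tr s-2n$. In a local frame $s=H_1^{-1}H_2$, which lies in $\mathcal G$. Thus $s^{-1}$ is the $C$-adjoint of $s$. It follows that $\tr s^{-1}=\tr s$ and that
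\[
\xi:=s-s^{-1}\in\mathfrak k .
\]
If $\mu_1,\dots,\mu_{2n}>0$ are the eigenvalues of $s$, then
\begin{equation}\label{eq:phi}
0\le 2\phi=\sum_j(\mu_j+\mu_j^{-1}-2)\le\sum_j(\mu_j-\mu_j^{-1})^2=\tr(\xi^2)\le\|\xi\|^2 ,
\end{equation}
and $\phi$ vanishes exactly where $s=1$.

\medskip\noindent
\emph{Step 1: $\phi$ is bounded, and there is a constant $c>0$ such that}
\begin{equation}\label{eq:sub}
\ddb\phi\ge c\,\lambda\,\phi\quad\text{on }\mathbb D .
\end{equation}
This inequality does not depend on the coordinate. Given $p\in\mathbb D$, take as coordinate an automorphism $z$ of $\mathbb D$ with $z(p)=0$, so that $\lambda=2(1-|z|^2)^{-2}$. We write $\lesssim$ for an inequality which holds up to a constant independent of $p$.

On $\{|z|<1/2\}$ we have $2\le\lambda\le4$. By hypothesis, the quantities $|q_i|$, $|e_1|_{h_1}$ and $|e_1|_{h_2}$ are therefore $\lesssim1$ there. By Proposition~\ref{prop:C0}, the matrices $H_1^{\pm1}$ and $H_2^{\pm1}$ are bounded at $p$ independently of $p$. Hence so are $s^{\pm1}$ and $\phi$, and the norms $\|\cdot\|$ and $|\cdot|_{h_1}$ are uniformly equivalent at $p$.

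Note that $[f,\xi]=[f,s]+s^{-1}[f,s]s^{-1}$. Using \eqref{eq:phi}, Lemma~\ref{lem:centralizer}, this identity and Proposition~\ref{prop:trace}, we obtain at $p$
\[
\phi\le\|\xi\|^2\lesssim\|[f,\xi]\|^2\lesssim\|[f,s]\|^2\lesssim\bigl|[f,s]s^{-1/2}\bigr|_{h_1}^2\le\ddb\phi .
\]
Since $\lambda(p)=2$, this proves \eqref{eq:sub}.

\medskip\noindent
\emph{Step 2: $\phi=0$.}
Now fix the standard coordinate on $\mathbb D$. The function $\log\lambda$ is positive and tends to $+\infty$ at the boundary. So for $\varepsilon>0$, the function $\phi-\varepsilon\log\lambda$ attains its maximum at some $p_\varepsilon\in\mathbb D$. At that point
\[
c\lambda\phi\le\ddb\phi\le\varepsilon\,\ddb\log\lambda=\varepsilon\lambda .
\]
Therefore $\phi-\varepsilon\log\lambda\le\phi(p_\varepsilon)\le\varepsilon/c$ on all of $\mathbb D$. Letting $\varepsilon\to0$ gives $\phi=0$, that is, $h_1=h_2$. \qed

\section{Applications}\label{sec:app}

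\subsection{Compact case}

As in \cite{LM24,Ma}, the compact case follows without any use of stability.

\begin{corollary}
On a compact hyperbolic Riemann surface, $(E,\theta(\bq))$ has exactly one compatible harmonic metric, and this metric weakly dominates $h_X$.
\end{corollary}

\begin{proof}
The lift of $\bq$ to $\mathbb D$ is bounded. The metric given by Theorem~\ref{thm:main} on $\mathbb D$ is unique, hence invariant under the deck group, and it descends to $X$. On a compact surface the boundedness hypotheses of Theorem~\ref{thm:unique} hold automatically, which gives uniqueness.
\end{proof}

\subsection{The case of $\mathrm{SL}(m,\mathbb R)$}

The same argument also shortens the proof of the theorem of Li and Mochizuki \cite[Theorem~6.6]{LM24}. In that setting $e_1$ is a cyclic vector, $c_k=k(m-k)/2$, and $\mathcal G$ is the full orthogonal group of the pairing. Each step loses its last case. In Proposition~\ref{prop:dom} one has $v_0=v_m=0$, so the least maximizing index satisfies $0<k<m$. In Proposition~\ref{prop:C0} the recursion bounds the whole frame. In Lemma~\ref{lem:centralizer} the vectors $f^je_1$ span the whole fibre.

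\end{document}
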